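\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dfn}[1]{\emph{#1}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb Z_{\geq0}}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\des}{\operatorname{des}}
\newcommand{\pk}{\operatorname{peak}}
\newcommand{\DT}{\operatorname{DT}}
\newcommand{\AT}{\operatorname{AT}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\p}{\widetilde N}

\begin{document}

\title[Peaks in Stack-Sorting Fibers]{Peaks in Stack-Sorting Fibers and \\ Log-Concavity of Lattice Point Counts}
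\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Defant's conjecture that the peak polynomial of every fiber of West's stack-sorting map is log-concave. The result holds with arbitrary local weights, and so does the ultra-log-concavity of the descent polynomial. Both statements come from a criterion for arbitrary integer matrices: a four-term inequality between lattice point counts holds for all log-concave weights if and only if individual lattice points have an exchange property. For signed graphs, the criterion yields log-concavity in every even direction, with applications to regular graphs and Kostant partition functions. We also answer a question of Defant by showing that a sum of products of Narayana polynomials over the lattice points of a generalized permutohedron need not be log-concave.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

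\subsection{Peaks in Stack-Sorting Fibers}
West's \dfn{stack-sorting map} $s$ acts on words with distinct positive integer letters \cite{West}. It fixes the empty word, and it satisfies $s(LmR)=s(L)s(R)m$ when $m$ is the largest letter. For $\sigma\in S_n$, let $\des(\sigma)$ count the indices $i$ with $\sigma_i>\sigma_{i+1}$, and let $\pk(\sigma)$ count those with $\sigma_{i-1}<\sigma_i>\sigma_{i+1}$. The \dfn{descent polynomial} and the \dfn{peak polynomial} of the fiber of $\pi\in S_n$ are
\[D_\pi(x)=\sum_{\sigma\in s^{-1}(\pi)}x^{\des(\sigma)}\quad\text{and}\quad P_\pi(z)=\sum_{\sigma\in s^{-1}(\pi)}z^{\pk(\sigma)}=\sum_jp_jz^j.\]
For instance, $P_{1234567}(z)=64+240z+120z^2+5z^3$. B\'ona showed that $D_\pi(x)$ is symmetric and unimodal \cite{Bona}. Br\"and\'en \cite{Actions} explained this through the expansion
\[D_\pi(x)=\sum_j\frac{p_j}{2^{n-1-2j}}\,x^j(1+x)^{n-1-2j},\]
which identifies $(p_j)$ with a rescaling of the $\gamma$-vector of $D_\pi(x)$.

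Defant \cite{Defant} recently used Lorentzian polynomials \cite{BH} to prove that $D_\pi(x)$ is ultra-log-concave, and he conjectured that $P_\pi(z)$ is log-concave \cite[Conjecture~9.3]{Defant}. Log-concavity passes from a $\gamma$-vector to its polynomial \cite{FPV}, so the conjecture is a strengthening of the log-concavity of $D_\pi(x)$. We prove it in a quantitative form.

\begin{theorem}\label{thm:peak}
For every $\pi\in S_n$, the polynomial $P_\pi(z)$ is log-concave and has no internal zeros. More precisely, for $1\leq j<(n-1)/2$, we have
\begin{equation}\label{eq:peak}
p_j^2\geq\left(1+\frac1j+\frac2{n-1-2j}\right)p_{j-1}p_{j+1}.
\end{equation}
\end{theorem}

Let $\DT(\sigma)=\{\sigma_i:\sigma_i>\sigma_{i+1}\}$ and $\AT(\sigma)=\{\sigma_i:\sigma_{i-1}<\sigma_i\}$. Each value belongs to neither of these sets, to the first only, to the second only, or to both. A \dfn{local weighting} assigns four nonnegative real numbers to each value $a\in[n]$, one for each possibility. The weight $\wt(\sigma)$ is the product over $a\in[n]$ of the number that applies to $\sigma$.

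\begin{theorem}\label{thm:weighted}
Fix $\pi\in S_n$ and a local weighting. The polynomial $\sum_{\sigma\in s^{-1}(\pi)}\wt(\sigma)z^{\pk(\sigma)}$ has no internal zeros, and its coefficients satisfy \eqref{eq:peak}. The polynomial $\sum_{\sigma\in s^{-1}(\pi)}\wt(\sigma)x^{\des(\sigma)}$ is ultra-log-concave of order $n-1$.
\end{theorem}

With constant weights, the second statement is the main theorem of \cite{Defant}. That article also treats the weight $\lambda^{\pk(\sigma)}$ for $0\leq\lambda\leq2$, which is exactly the range in which its quadratic kernel is Lorentzian. Theorem~\ref{thm:weighted} removes this restriction. Our proof uses Defant's combinatorial description of a fiber, but it does not use Lorentzian polynomials.

\subsection{An Exchange Criterion for Lattice Points}
Let $A$ be an $m\times\ell$ integer matrix. A \dfn{log-concave weight} on $\ZZ^\ell$ is a function $w(x)=\prod_iw_i(x_i)$, where each $w_i\colon\ZZ\to\RR_{\geq0}$ is finitely supported, log-concave, and without internal zeros. For $b\in\ZZ^m$, put
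\[Z(b)=\sum_{x\in\ZZ^\ell,\ Ax=b}w(x).\]
Write $x\sqsubseteq d$ if $x_i$ lies weakly between $0$ and $d_i$ for every $i$. Given $\tau,\delta\in\ZZ^m$, we call $\tau$ an \dfn{$A$-summand} of $\delta$ if for each $d\in\ZZ^\ell$ with $Ad=\delta$, there is an integer vector $x\sqsubseteq d$ with $Ax=\tau$. This condition involves no counting.

\begin{theorem}\label{thm:criterion}
The vector $\tau$ is an $A$-summand of $\delta$ if and only if
\[Z(b)\,Z(b+\delta)\leq Z(b+\tau)\,Z(b+\delta-\tau)\]
for every $b\in\ZZ^m$ and every log-concave weight.
\end{theorem}

We call $A$ a \dfn{signed graph matrix} if the absolute values of the entries in each column have sum at most $2$.

\begin{theorem}\label{thm:signed}
Let $A$ be a signed graph matrix, and suppose every coordinate of $\Delta\in\ZZ^m$ is even. For every $b\in\ZZ^m$ and every log-concave weight, the sequence $(Z(b+k\Delta))_{k\in\ZZ}$ is log-concave and has no internal zeros.
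\end{theorem}

Inequalities of this kind have a substantial history. Barvinok asked for a Brunn--Minkowski inequality for contingency tables and integer flows \cite{Barvinok}, and log-concavity for totally unimodular polytopes is the subject of recent work of Leake and Mohammadi Yekta \cite{LM}. Theorem~\ref{thm:criterion} gives log-concavity along lines when $A$ is totally unimodular. We claim no novelty for that case, and the short induction in Section~\ref{sec:criterion} may overlap with their method. The matrices that encode stack-sorting fibers are not totally unimodular, so it matters that the criterion makes no assumption about $A$.

Comparing pairs of objects with a fixed sum and exchanging along alternating paths is a familiar device; see Krattenthaler's work on matchings \cite{Krattenthaler} and Kahn and Neiman's work on urns \cite{KNurns}. Our passage from such comparisons to ultra-log-concavity follows Kahn and Neiman \cite{KN}.

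\subsection{Narayana Sums on Generalized Permutohedra}
Let $N_q(x)=\sum_{j=1}^q\frac1q\binom qj\binom q{j-1}x^j$ be the $q$th Narayana polynomial. For an integral polytope $Q\subseteq\RR_{>0}^r$, define
\[N_Q(x)=\sum_{y\in Q\cap\ZZ^r}\prod_{i=1}^rN_{y_i}(x).\]
The nonzero polynomials $xD_\pi(x)$ are the polynomials $N_Q(x)$ for which $Q$ is an integral binary nestohedron \cite{Fertilitopes}. Defant asked whether $N_Q(x)$ is real-rooted for every integral generalized permutohedron \cite[Question~6.1]{Fertilitopes}, and he later raised the corresponding question for log-concavity \cite[Section~9.2]{Defant}. He found a counterexample among arbitrary polytopes, but it is not a generalized permutohedron. We show that even the weaker property fails.

\begin{theorem}\label{thm:permutohedron}
There is an integral generalized permutohedron $Q\subseteq\RR_{>0}^r$ such that $N_Q(x)$ is not log-concave.
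\end{theorem}

\subsection{Outline}
Section~\ref{sec:prelim} collects the known facts that we use. Sections~\ref{sec:criterion} and~\ref{sec:signed} prove Theorems~\ref{thm:criterion} and~\ref{thm:signed}. In Section~\ref{sec:laminar}, we encode a laminar family by a signed graph matrix and deduce Theorems~\ref{thm:peak} and~\ref{thm:weighted}. Section~\ref{sec:applications} gives further applications, Section~\ref{sec:permutohedron} proves Theorem~\ref{thm:permutohedron}, and Section~\ref{sec:questions} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$, and we denote standard basis vectors by $e_i$. For a vector $u$, let $|u|$ be the vector with coordinates $|u_i|$. Inequalities and congruences between vectors are read one coordinate at a time.

\subsection{Log-Concave Sequences}
A nonnegative sequence $(a_k)$ is \dfn{log-concave} if $a_k^2\geq a_{k-1}a_{k+1}$ for all $k$. It has \dfn{no internal zeros} if its support is an interval. The two properties together are equivalent to
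\begin{equation}\label{eq:LC}
a_ia_j\leq a_{i+1}a_{j-1}\quad\text{whenever }j-i\geq2,
\end{equation}
and they are preserved by convolution. We call $(a_0,\ldots,a_N)$ \dfn{ultra-log-concave of order $N$} if $(a_k/\binom Nk)$ has both properties. These terms apply to polynomials through their coefficients.

\subsection{The Laminar Description of a Fiber}
A family of sets is \dfn{laminar} if any two members are disjoint or nested. The next result is Theorem~1.2 of \cite{Defant}, with the matroid written out as in Theorem~3.4 of that article.

\begin{theorem}[\cite{Defant}]\label{thm:Defant}
Let $\pi\in S_n$ lie in the image of $s$, and put $E=\{\pi_2,\ldots,\pi_n\}$. There are a laminar family $\cL$ of subsets of $E$ and a function $\kappa\colon\cL\to\NN$ such that $\sigma\mapsto(\DT(\sigma),\AT(\sigma))$ is a bijection from $s^{-1}(\pi)$ to the set of pairs $(X,Y)$ of subsets of $E$ satisfying
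\[|X|+|Y|=n-1\quad\text{and}\quad|X\cap S|+|Y\cap S|\leq\kappa(S)\ \text{ for all }S\in\cL.\]
\end{theorem}

In the notation of \cite{Defant}, the members of $\cL$ are the sets $\{\pi_{u+1}:u\in V_v\}$, where $V_v$ is the vertex set of a subtree of the adoptable forest. The capacity is $0$ when $v$ is a descent of $\pi$, and it is $|V_v|$ otherwise. Under the bijection, $\des(\sigma)=|X|$ and $\pk(\sigma)=|X\cap Y|$.

\subsection{Narayana Polynomials}
The polynomial $\p_k(x)=N_{k+1}(x)/x$ has degree $k$, and all its zeros are negative \cite[Section~3.4]{LiuWang}. It has the expansion $\sum_jC_j\binom k{2j}x^j(1+x)^{k-2j}$, where $C_j$ is the $j$th Catalan number. The Catalan numbers are the even moments of the semicircle law, so for $x>0$,
\begin{equation}\label{eq:semicircle}
\p_k(x)=\frac1{2\pi}\int_{-2}^2\left(1+x+t\sqrt x\right)^k\sqrt{4-t^2}\,dt.
\end{equation}

\section{The Exchange Criterion}\label{sec:criterion}

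Throughout this section, $A$ is an arbitrary $m\times\ell$ integer matrix.

\subsection{A Squaring Identity}
For $h\in\NN^\ell$ and $\delta\in\ZZ^m$, let
\[\Omega_h=\{d\in\ZZ^\ell:|d|\leq h,\ d\equiv h\!\!\pmod2\}\quad\text{and}\quad M_h(\delta)=|\{d\in\Omega_h:Ad=\delta\}|.\]

\begin{lemma}\label{lem:square}
We have
\[M_h(\delta)^2=\sum_uM_{h-|u|}(\delta),\]
where $u$ runs over the integer vectors with $Au=0$ and $|u|\leq h$.
\end{lemma}

\begin{proof}
The left side counts pairs $(d',d'')\in\Omega_h^2$ with $Ad'=Ad''=\delta$. Since $d'\equiv d''\pmod2$, we can write $d'=d+u$ and $d''=d-u$ for unique integer vectors $d$ and $u$. The linear conditions become $Ad=\delta$ and $Au=0$. We have $\max\{|d_i+u_i|,|d_i-u_i|\}=|d_i|+|u_i|$, so both $d+u$ and $d-u$ lie in $\Omega_h$ exactly when $|u|\leq h$ and $d\in\Omega_{h-|u|}$.
\end{proof}

\begin{example}
Take $A=(1\ 1\ 1\ 1)$ and $h=(1,1,1,1)$, so that $M_h(0)=6$ and $M_h(2)=4$. Besides $u=0$, there are $12$ vectors $u$ with two nonzero entries and $6$ with four. The lemma reads $6^2=6+12\cdot2+6\cdot1$ and $4^2=4+12\cdot1+6\cdot0$.
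\end{example}

The index set in Lemma~\ref{lem:square} does not depend on $\delta$, and the term with $u=0$ is $M_h(\delta)$ itself. These two facts convert an existence statement into an inequality.

\begin{proposition}\label{prop:box}
If $\tau$ is an $A$-summand of $\delta$, then $M_h(\delta)\leq M_h(\delta-2\tau)$ for every $h\in\NN^\ell$.
\end{proposition}

\begin{proof}
We use induction on $\sum_ih_i$. Put $M=M_h(\delta)$ and $M'=M_h(\delta-2\tau)$. Lemma~\ref{lem:square} and the induction hypothesis give
\[M(M-1)=\sum_{u\neq0}M_{h-|u|}(\delta)\leq\sum_{u\neq0}M_{h-|u|}(\delta-2\tau)=M'(M'-1).\]
(Both sums are empty when $h=0$.) Since $M$ and $M'$ are nonnegative integers, either $M\leq M'$ or $(M,M')=(1,0)$.

It remains to check that $M>0$ implies $M'>0$. Let $d\in\Omega_h$ satisfy $Ad=\delta$, and choose an integer vector $x\sqsubseteq d$ with $Ax=\tau$. Then $|d-2x|\leq|d|$, so $d-2x\in\Omega_h$. Moreover, $A(d-2x)=\delta-2\tau$.
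\end{proof}

\subsection{Weighted Counts}
We will need the following refinement of Theorem~\ref{thm:criterion}, in which the sum of the two lattice points is prescribed.

\begin{proposition}\label{prop:fixedsum}
Let $\tau$ be an $A$-summand of $\delta$, and let $w$ be a log-concave weight. For every $v\in\ZZ^\ell$, we have
\[\sum_{\substack{x+y=v\\A(y-x)=\delta}}w(x)w(y)\leq\sum_{\substack{x+y=v\\A(y-x)=\delta-2\tau}}w(x)w(y).\]
\end{proposition}

\begin{proof}
Write $x=(v-d)/2$ and $y=(v+d)/2$, where $d\equiv v\pmod 2$. On the integers $t\equiv v_i\pmod2$, the function
\[t\longmapsto w_i\left(\tfrac{v_i-t}2\right)w_i\left(\tfrac{v_i+t}2\right)\]
is even and finitely supported. By \eqref{eq:LC}, it weakly decreases as $|t|$ increases. It is therefore a nonnegative combination of indicator functions of the sets $\{t:|t|\leq h_i\}$ with $h_i\equiv v_i\pmod2$. Multiplying over $i$ expresses $w(x)w(y)$, as a function of $d$, in the form $\sum_hc_h\mathbf 1_{\Omega_h}(d)$ with $c_h\geq0$. The two sides of the desired inequality are $\sum_hc_hM_h(\delta)$ and $\sum_hc_hM_h(\delta-2\tau)$, so Proposition~\ref{prop:box} applies.
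\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose $\tau$ is an $A$-summand of $\delta$. Sum Proposition~\ref{prop:fixedsum} over all $v$ with $Av=2b+\delta$. The left side becomes $Z(b)Z(b+\delta)$, and the right side becomes $Z(b+\tau)Z(b+\delta-\tau)$.

Conversely, suppose the inequality always holds, and let $Ad=\delta$. Take $b=0$, and let $w$ be the indicator function of $\{x:x\sqsubseteq d\}$. Then $Z(0)Z(\delta)\geq1$, so $Z(\tau)>0$.
\end{proof}

\section{Signed Graphs}\label{sec:signed}

The next lemma is proved by the argument behind Petersen's $2$-factor theorem \cite{Petersen}.

\begin{lemma}\label{lem:signed}
Let $A$ be a signed graph matrix, and let $\Delta\in(2\ZZ)^m$. For each $k\geq1$, the vector $\Delta$ is an $A$-summand of $k\Delta$.
\end{lemma}

\begin{proof}
Suppose $Ad=k\Delta$. Make a list containing, for each $i$, exactly $|d_i|$ copies of the $i$th column of $A$ multiplied by the sign of $d_i$. The list has sum $k\Delta$, and its members have $\ell_1$-norm at most $2$. We must find a sublist with sum $\Delta$.

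If two members have opposite signs in some coordinate, replace them by their sum, which again has norm at most $2$. A suitable sublist of the new list yields one of the old list. We may thus assume that no such pair exists. After negating some coordinates and discarding zero vectors, we have $\Delta\geq0$, and each member has the form $e_i+e_j$ (possibly with $i=j$) or $e_i$.

Regard these members as the edges $ij$ and $i0$ of a multigraph on $\{0\}\cup[m]$. Each $i\in[m]$ has even degree $k\Delta_i$, so vertex $0$ also has even degree. Choose an orientation in which every vertex has equal indegree and outdegree. Consider the following system, which has one variable $\xi_f$ for each edge $f$:
\[0\leq\xi_f\leq1,\qquad\sum_{f\text{ with tail }i}\xi_f=\sum_{f\text{ with head }i}\xi_f=\frac{\Delta_i}2\quad\text{for all }i\in[m].\]
It is solved by the constant vector $1/k$. The equations have integer right sides, and their coefficient matrix is a submatrix of the incidence matrix of a bipartite multigraph. That matrix is totally unimodular, so the system has an integer solution \cite[Chapter~19]{Schrijver}. The edges with $\xi_f=1$ form the required sublist.
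\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
For $j-i\geq2$, apply Theorem~\ref{thm:criterion} with base point $b+i\Delta$, with $\delta=(j-i)\Delta$, and with $\tau=\Delta$. This is allowed by Lemma~\ref{lem:signed}, and it gives \eqref{eq:LC} for the sequence $Z(b+k\Delta)$.
\end{proof}

The parity hypothesis cannot be dropped, since a triangle has spanning regular subgraphs of degrees $0$ and $2$ but none of degree $1$.

\section{Laminar Families and Stack-Sorting Fibers}\label{sec:laminar}

Let $E$ be a set of size $N\geq1$, and let $\cL$ be a laminar family of nonempty subsets of $E$ with $E\in\cL$. Attach a finite interval $I_S\subseteq\ZZ$ to each $S\in\cL$, where $I_E=\{\rho\}$ is a single point. A \dfn{configuration} is a pair $\phi=(X,Y)$ of subsets of $E$ such that
\[|X\cap S|+|Y\cap S|\in I_S\quad\text{for all }S\in\cL.\]
The \dfn{state} $\phi(a)$ of $a\in E$ is $0$, $\sx$, $\sy$, or $2$ according as $a$ lies in neither set, in $X$ only, in $Y$ only, or in both. Fix nonnegative numbers $\omega_{a,\alpha}$ for all $a\in E$ and all states $\alpha$, and put $\wt(\phi)=\prod_a\omega_{a,\phi(a)}$.

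\begin{theorem}\label{thm:laminar}
Let $q_k$ be the total weight of the configurations with $|X|=k$, and let $p_j$ be the total weight of those with $|X\cap Y|=j$. The sequence $(q_k)$ is ultra-log-concave of order $N$. The sequence $(p_j)$ is log-concave and has no internal zeros. Moreover, if $f=\rho-2j$ satisfies $0<f<N$, then
\[p_j^2\geq\left(1+\frac2f+\frac2{N-f}\right)p_{j-1}p_{j+1}.\]
\end{theorem}

We treat the two statistics simultaneously. Fix $c\in\{1,2\}$. For $\phi=(X,Y)$, let
\[T(\phi)=X\ \text{ if }c=1,\qquad T(\phi)=X\mathbin\triangle Y\ \text{ if }c=2.\]
Let $W(k)$ be the total weight of the configurations with $|T(\phi)|=k$. Then $q_k=W(k)$ when $c=1$, and $p_j=W(\rho-2j)$ when $c=2$.

\subsection{The Matrix}
We encode $\phi$ by an integer vector $\widehat\phi$ with coordinates
\[z_{a,\alpha}=\begin{cases}1,&\phi(a)=\alpha;\\0,&\phi(a)\neq\alpha\end{cases}\qquad\text{and}\qquad t_S=|X\cap S|+|Y\cap S|-|S|\quad(S\in\cL).\]
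Let $S(a)$ be the smallest member of $\cL$ containing $a$. The \dfn{children} of $S\in\cL$ are the maximal members of $\cL$ properly contained in $S$. Let $A$ be the matrix whose rows are the linear forms
\begin{align*}
&z_{a,0}+z_{a,\sx}+z_{a,\sy}+z_{a,2}&&\text{(row $a$, for $a\in E$)},\\
&t_S-\sum_{S'\text{ child of }S}t_{S'}-\sum_{a:\,S(a)=S}(z_{a,2}-z_{a,0})&&\text{(row $S$, for $S\in\cL$)},\\
&\sum_{a\in E}\left(z_{a,\sx}+(-1)^cz_{a,\sy}\right)&&\text{(row $*$)}.
\end{align*}
Each variable occurs in at most two rows, always with coefficient $\pm1$. Hence, $A$ is a signed graph matrix. It is not totally unimodular, because rows $a,S(a)$ and columns $z_{a,0},z_{a,2}$ give a minor equal to $\pm2$.

Give $z_{a,\alpha}$ weight $1$ at $0$, weight $\omega_{a,\alpha}$ at $1$, and weight $0$ elsewhere. Give $t_S$ weight $1$ if $t_S+|S|\in I_S$ and weight $0$ otherwise. This defines a log-concave weight $w$. The vectors with $w>0$ on which every row $a$ equals $1$ and every row $S$ equals $0$ are exactly the encodings of the configurations of positive weight, and $w(\widehat\phi)=\wt(\phi)$.

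On $\widehat\phi$, row $*$ equals $2|T(\phi)|-\rho$ if $c=1$, and it equals $|T(\phi)|$ if $c=2$. In both cases, raising $|T(\phi)|$ by $c$ raises row $*$ by $2$. Theorem~\ref{thm:signed} with $\Delta=2e_*$ therefore shows that
\begin{equation}\label{eq:basic}
(q_k)\text{ and }(p_j)\text{ are log-concave and have no internal zeros.}
\end{equation}

\subsection{Pairs with a Fixed Sum}
To obtain the stronger inequalities, we show that an exchange can be made without disturbing a chosen element of $E$.

\begin{proposition}\label{prop:pairs}
Suppose $W(k)>0$. Choose configurations $\phi$ and $\psi$ independently among those with $|T|=k$, with probability proportional to weight, and let $r=|T(\psi)\setminus T(\phi)|$. Then
\[W(k-c)\,W(k+c)\leq W(k)^2\;\EE\left[\frac r{r+c}\right].\]
\end{proposition}

\begin{proof}
Fix a vector $v$ that is the sum of the encodings of two configurations whose sets $T$ have total size $2k$. Among the ordered pairs $(\phi,\psi)$ with $\widehat\phi+\widehat\psi=v$, let $\Pi_+$ consist of those with $|T(\phi)|=k-c$, and let $\Pi_0$ consist of those with $|T(\phi)|=k$. Give each pair the weight $\wt(\phi)\wt(\psi)$. We claim that for every $a\in E$ and all states $\alpha\neq\beta$,
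\begin{equation}\label{eq:marked}
\wt\{(\phi,\psi)\in\Pi_+:\phi(a)=\alpha,\ \psi(a)=\beta\}\leq\wt\{(\phi,\psi)\in\Pi_0:\phi(a)=\alpha,\ \psi(a)=\beta\}.
\end{equation}

For a vector $d$, write $d|_a\in\ZZ^4$ for its four coordinates $z_{a,\cdot}$, and put $\eta=e_\beta-e_\alpha\in\ZZ^4$. Let $A^+$ be the matrix of the map $d\mapsto(Ad,d|_a)$. We show that $\tau=(2e_*,0)$ is an $A^+$-summand of $\delta=(4e_*,\eta)$. Suppose $Ad=4e_*$ and $d|_a=\eta$. Lemma~\ref{lem:signed} provides an integer vector $x\sqsubseteq d$ with $Ax=2e_*$. The vector $d-x$ has the same two properties. Row $a$ forces the entries of $x|_a$ to have sum $0$, and $x|_a\sqsubseteq\eta$, so $x|_a$ is $0$ or $\eta$. Thus, one of $x$ and $d-x$ vanishes on the coordinates $z_{a,\cdot}$, as required.

Now apply Proposition~\ref{prop:fixedsum} to $A^+$. In both of its sums, $Ax$ and $Ay$ agree with $Av/2$ outside row $*$, so the nonzero terms come from pairs of encodings. The resulting inequality is \eqref{eq:marked}.

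The vector $v$ determines the unordered pair $\{\phi(a),\psi(a)\}$ for each $a$. It therefore determines the set $T(\phi)\mathbin\triangle T(\psi)$, whose size is an even number $2r_v$. The set $T(\psi)\setminus T(\phi)$ has size $r_v+c$ for pairs in $\Pi_+$, and it has size $r_v$ for pairs in $\Pi_0$. Sum \eqref{eq:marked} over all triples $(a,\alpha,\beta)$ such that state $\beta$ places $a$ in $T$ and state $\alpha$ does not. This gives
\[(r_v+c)\wt(\Pi_+)\leq r_v\wt(\Pi_0).\]
Divide by $r_v+c$, and sum over $v$.
\end{proof}

The first bound in the next lemma is the estimate that underlies Kahn and Neiman's theorem on antipodal pairs \cite{KN}. We include a short proof.

\begin{lemma}\label{lem:subsets}
Let $T$ and $T'$ be independent, identically distributed random $k$-element subsets of an $N$-element set, and let $r=|T'\setminus T|$. Then
\[\EE\left[\frac r{r+1}\right]\leq\frac{k(N-k)}{(k+1)(N-k+1)}\quad\text{and}\quad\EE\left[\frac r{r+2}\right]\leq\frac{k(N-k)}{k(N-k)+2N}.\]
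\end{lemma}

\begin{proof}
For $0<t\leq1$, we have $t^r=t^k\sum_{I\subseteq T\cap T'}(t^{-1}-1)^{|I|}$. Consequently,
\[\EE[t^r]=t^k\sum_I(t^{-1}-1)^{|I|}\,\PP(I\subseteq T)^2.\]
The numbers $\PP(I\subseteq T)$ with $|I|=i$ have sum $\binom ki$, so the sum of their squares is smallest when $T$ is uniform. Integrating over $t$, we see that $\EE[1/(r+1)]$ is also smallest when $T$ is uniform. By Vandermonde's identity, its value in that case is
\[\binom Nk^{-1}\sum_i\frac1{i+1}\binom ki\binom{N-k}i=\binom Nk^{-1}\frac1{k+1}\binom{N+1}k=\frac{N+1}{(k+1)(N-k+1)}.\]
This proves the first bound. For the second, note that $\EE[r]=k-\sum_a\PP(a\in T)^2\leq k(N-k)/N$, and apply Jensen's inequality to the increasing concave function $r/(r+2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laminar}]
By \eqref{eq:basic}, it is enough to prove the stated inequalities at indices where the middle term is positive. Take $c=1$ in Proposition~\ref{prop:pairs}. For $0<k<N$, Lemma~\ref{lem:subsets} gives
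\[q_{k-1}q_{k+1}\leq\frac{k(N-k)}{(k+1)(N-k+1)}\,q_k^2,\]
which is ultra-log-concavity of order $N$. Now take $c=2$ and $k=f$. The same two results give
\[p_j^2\geq\left(1+\frac{2N}{f(N-f)}\right)p_{j-1}p_{j+1}=\left(1+\frac2f+\frac2{N-f}\right)p_{j-1}p_{j+1}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:peak} and~\ref{thm:weighted}]
We may assume that $n\geq2$ and that $s^{-1}(\pi)$ is nonempty. By Theorem~\ref{thm:Defant}, the fiber is a set of configurations with $N=\rho=n-1$. The value $\pi_1$ never lies in $\DT(\sigma)\cup\AT(\sigma)$, so it contributes a constant factor to $\wt(\sigma)$. Apply Theorem~\ref{thm:laminar}, noting that $f=n-1-2j$ and $N-f=2j$. This proves Theorem~\ref{thm:weighted}, and Theorem~\ref{thm:peak} is the case in which all weights equal $1$.
\end{proof}

\section{Further Applications}\label{sec:applications}

\subsection{Colored Trees and Arbors}
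Inorder reading identifies $s^{-1}(\pi)$ with the set of decreasing binary plane trees with postorder $\pi$. The four possibilities in a local weighting correspond to leaves, vertices with only a right child, vertices with only a left child, and vertices with two children. Theorem~\ref{thm:weighted} thus allows any number of colors for each kind of vertex. In particular, \cite[Theorem~5.1]{Defant} on troupes holds without its hypothesis $L\leq2ab$, and \cite[Theorem~1.3]{Defant} holds for all $\lambda\geq0$.

An \dfn{arbor} of size $n$ is a rooted tree whose vertices are the blocks of a partition of $[n]$. Chapoton \cite{Chapoton} associated to it the polytope of points $x\in\RR_{\geq0}^n$ such that $\sum_{i\in S}x_i\leq|S|$ whenever $S$ is the union of a block and its descendants. The $h$-polynomial of the arbor counts the lattice points of this polytope by their number of nonzero coordinates. Zhong \cite{Zhong} proved that its $j$th $\gamma$-coefficient counts the lattice points in $\{0,1,2\}^n$ with coordinate sum $n$ and exactly $j$ coordinates equal to $2$. Giving weight $0$ to the state $\sy$ in Theorem~\ref{thm:laminar} yields the following.

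\begin{corollary}
The $\gamma$-vector of every arbor is log-concave and has no internal zeros.
\end{corollary}

\subsection{Regular Graphs and Partition Functions}
Let $R(n,d)$ be the number of $d$-regular simple graphs with vertex set $[n]$.

\begin{corollary}
For all $n$ and $d$, we have $R(n,d)^2\geq R(n,d-2)R(n,d+2)$. If $n$ is odd, then $R(n,0),R(n,2),\ldots,R(n,n-1)$ is symmetric and unimodal.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:signed} to the incidence matrix of the complete graph, with $\Delta=(2,\ldots,2)$ and with $w$ the indicator function of the $0/1$ vectors. Complementation gives the symmetry.
\end{proof}

The Kostant partition function $K(b)$ counts the ways to write $b$ as a sum of positive roots, without regard to order. In type $A$, Huh, Matherne, M\'esz\'aros, and St.~Dizier proved log-concavity along root directions \cite{HMMS}. In the other classical types, the roots have the form $\pm e_i\pm e_j$, $\pm e_i$, or $\pm2e_i$, so they are the columns of a signed graph matrix. Taking $w$ to be the indicator function of a large box $[0,M]^\ell$ in Theorem~\ref{thm:signed} gives the next result.

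\begin{corollary}
In types $B_m$, $C_m$, and $D_m$, we have $K(b)^2\geq K(b-\Delta)K(b+\Delta)$ for all $b\in\ZZ^m$ and $\Delta\in(2\ZZ)^m$.
\end{corollary}

\section{A Narayana Sum That Is Not Log-Concave}\label{sec:permutohedron}

A \dfn{generalized permutohedron} is a polytope whose edges are parallel to vectors $e_i-e_j$. For $m\geq1$, let
\[Q_m=\Big\{(y_0,\ldots,y_{14m}):y_0\geq1,\ \ 1\leq y_i\leq2\text{ for }i\geq1,\ \ \textstyle\sum_iy_i=19m+1\Big\}.\]
This polytope is the intersection of an integral box with a hyperplane of constant integer coordinate sum, so it is an integral generalized permutohedron. Grouping its lattice points by $k=y_0-1$ gives $N_{Q_m}(x)=x^{14m+1}G_m(x)$, where
\[G_m(x)=\sum_{k=0}^{5m}\binom{14m}{5m-k}\p_k(x)(1+x)^{5m-k}.\]
We show that $G_m(x)$ is not log-concave for any sufficiently large $m$. The reason is that, for a suitable $x$, the sum splits into two comparable parts that are far apart.

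\begin{proof}[Proof of Theorem~\ref{thm:permutohedron}]
For $x\in[1/4,1/2]$, choose a random pair $(K,J)$ so that the probability of $(k,j)$ is proportional to the term of degree $j$ in the $k$th summand of $G_m$, evaluated at $x$. All estimates below are uniform in $x$. Laplace's method applied to \eqref{eq:semicircle} gives
\begin{equation}\label{eq:laplace}
\p_k(x)\asymp(k+1)^{-3/2}(1+\sqrt x)^{2k}\quad\text{and}\quad\lim_{k\to\infty}\frac{x\p_k'(x)}{k\p_k(x)}=\frac{\sqrt x}{1+\sqrt x}.
\end{equation}

We begin with the law of $K$. We can write
\[\binom{14m}{5m-k}\Big/\binom{14m}{5m}=\prod_{i=0}^{k-1}\frac{5m-i}{9m+1+i}=(5/9)^ke^{-\varepsilon_k},\]
where $\varepsilon_k\geq0$ for all $k$ and $\varepsilon_k=O(k^2/m)$ for $k\leq m$. Hence, $\PP(K=k)$ is proportional to a number $a_k$ with $a_0=1$ and
\[a_k\asymp(k+1)^{-3/2}e^{\theta k-\varepsilon_k},\qquad\text{where }\theta=\log\frac{5(1+\sqrt x)^2}{9(1+x)}.\]
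Note that $\theta=0$ at $x=1/4$ and that $\theta>0$ on $(1/4,1/2]$. At $x=1/4$, we have $\sum_{k>\sqrt m}a_k=O(m^{-1/4})$, so $\PP(K\leq\sqrt m)\to1$ as $m\to\infty$. At $x=1/2$, the single term $a_{\lceil2\sqrt m\rceil}$ is much larger than $\sum_{k\leq\sqrt m}a_k$, so $\PP(K\leq\sqrt m)\to0$. For large $m$, continuity lets us fix $x$ so that $\PP(K\leq\sqrt m)=1/2$.

Fix a constant $B\geq1$, and put $u=e^{\theta B\sqrt m}$. The terms with $\sqrt m<k\leq B\sqrt m$ have sum $O(m^{-1/4}u)$. The terms with $2B\sqrt m\leq k\leq3B\sqrt m$ have sum at least $Cm^{-1/4}u^2$, where $C>0$ depends only on $B$. Thus,
\[\sum_ka_k\geq1+Cm^{-1/4}u^2\geq2\sqrt C\,m^{-1/8}u.\]
It follows that $\PP(\sqrt m<K\leq B\sqrt m)=O(m^{-1/8})$, so $\PP(K>B\sqrt m)\to1/2$.

We turn to the law of $J$. Because $\p_k$ has only negative zeros, $J$ conditioned on $K=k$ is a sum of $5m$ independent Bernoulli variables. Its variance is at most $5m/4$, so Chebyshev's inequality places it within $2\sqrt m$ of its mean $\mu_k$ with probability at least $1/2$. We have
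\[\mu_k-\mu_0=\frac{x\p_k'(x)}{\p_k(x)}-\frac{kx}{1+x}.\]
This has absolute value at most $k$. Since $\frac{\sqrt x}{1+\sqrt x}-\frac x{1+x}>0.08$ on $[1/4,1/2]$, it is at least $k/20$ for large $k$ by \eqref{eq:laplace}. For large $m$, we conclude that
\begin{equation}\label{eq:twobumps}
\PP\left(|J-\mu_0|\leq3\sqrt m\right)\geq\frac14\quad\text{and}\quad\PP\left(J\geq\mu_0+\left(\tfrac B{20}-2\right)\sqrt m\right)\geq\frac15.
\end{equation}

Suppose $G_m$ is log-concave. Its coefficients are positive, so the law of $J$ is log-concave with no internal zeros. Divide the integers from $\lceil\mu_0-3\sqrt m\rceil$ onward into consecutive blocks of length $\lceil7\sqrt m\rceil$, and let $\beta_0,\beta_1,\ldots$ be the probabilities that $J$ lies in these blocks. They are equally spaced values of the convolution of the law of $J$ with the indicator function of an interval, so they form a log-concave sequence with no internal zeros. We have $\beta_0\geq1/4$ by \eqref{eq:twobumps}, and some $i\in[8]$ satisfies $\beta_i\leq1/8\leq\beta_0/2$. Hence, $\beta_l\leq2^{-l/8}$ for all $l\geq8$.

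The second event in \eqref{eq:twobumps} involves only blocks with index $l\geq B/160-2$. If $B$ was chosen large enough, these blocks have total probability less than $1/5$. This contradicts \eqref{eq:twobumps}.
\end{proof}

\section{Further Directions}\label{sec:questions}

When $n=2M+1$, ultra-log-concavity of order $M$ for $P_\pi(z)$ would require the factor $(1+\frac1j)(1+\frac1{M-j})$ in \eqref{eq:peak}. Our factor falls short of this by $\frac1{j(M-j)}$, and we have not been able to close the gap.

\begin{question}
Is $P_\pi(z)$ ultra-log-concave of order $\lfloor(n-1)/2\rfloor$ for every $\pi\in S_n$?
\end{question}

The polytopes $Q_m$ are neither nestohedra nor tree zonotopes. Theorem~\ref{thm:permutohedron} therefore does not settle \cite[Question~9.4]{Defant}, which concerns dilated tree zonotopes, and it also leaves the following case open.

\begin{question}
Is $N_Q(x)$ log-concave for every integral nestohedron $Q\subseteq\RR_{>0}^r$?
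\end{question}

\begin{thebibliography}{99}

\bibitem{Barvinok} A. Barvinok, Brunn--Minkowski inequalities for contingency tables and integer flows. \emph{Adv. Math.} \textbf{211} (2007), 105--122.

\bibitem{Bona} M. B\'ona, Symmetry and unimodality in $t$-stack sortable permutations. \emph{J. Combin. Theory Ser. A} \textbf{98} (2002), 201--209.

\bibitem{Actions} P. Br\"and\'en, Actions on permutations and unimodality of descent polynomials. \emph{European J. Combin.} \textbf{29} (2008), 514--531.

\bibitem{BH} P. Br\"and\'en and J. Huh, Lorentzian polynomials. \emph{Ann. of Math.} \textbf{192} (2020), 821--891.

\bibitem{Chapoton} F. Chapoton, On posets and polytopes attached to arbors. Preprint (2025).

\bibitem{Fertilitopes} C. Defant, Fertilitopes. \emph{Discrete Comput. Geom.} \textbf{70} (2023). arXiv:2102.11836.

\bibitem{Defant} C. Defant, Log-concavity in Narayana transforms and stack-sorting fibers. arXiv:2611.13479.

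\bibitem{FPV} L. Ferroni, G. Panova, and L. Venturello, Preservation of log-concavity on gamma polynomials. Preprint (2025).

\bibitem{HMMS} J. Huh, J. P. Matherne, K. M\'esz\'aros, and A. St.~Dizier, Logarithmic concavity of Schur and related polynomials. \emph{Trans. Amer. Math. Soc.} \textbf{375} (2022), 4411--4427.

\bibitem{KN} J. Kahn and M. Neiman, A strong log-concavity property for measures on Boolean algebras. \emph{J. Combin. Theory Ser. A} \textbf{118} (2011), 1749--1760.

\bibitem{KNurns} J. Kahn and M. Neiman, Conditional negative association for competing urns. \emph{Random Structures Algorithms} \textbf{41} (2012), 262--281.

\bibitem{Krattenthaler} C. Krattenthaler, Combinatorial proof of the log-concavity of the sequence of matching numbers. \emph{J. Combin. Theory Ser. A} \textbf{74} (1996), 351--354.

\bibitem{LM} J. Leake and M. Mohammadi Yekta, Log-concavity and approximate counting for totally unimodular polytopes. arXiv:2609.39917.

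\bibitem{LiuWang} L. L. Liu and Y. Wang, A unified approach to polynomial sequences with only real zeros. \emph{Adv. in Appl. Math.} \textbf{38} (2007), 542--560.

\bibitem{Petersen} J. Petersen, Die Theorie der regul\"aren graphs. \emph{Acta Math.} \textbf{15} (1891), 193--220.

\bibitem{Schrijver} A. Schrijver, \emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem{West} J. West, Permutations with forbidden subsequences and stack-sortable permutations. Ph.D. thesis, MIT, 1990.

\bibitem{Zhong} Y. Zhong, Gamma-positivity of support enumerators of preorders. arXiv:2611.16858.

\end{thebibliography}

\end{document}
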